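\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Concordance and equivalence of knots in $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed oriented $3$-manifold, prime or not, contains a hyperbolic knot $K$ with the following two properties. An orientation-preserving diffeomorphism that preserves the isotopy class of $K$ is isotopic to the identity. One that merely preserves the topological concordance class of $K$ is homotopic to the identity. The main step is a concordance obstruction that detects every product of sphere twists which is not homotopic to the identity. In $S^1\times S^2$ it shows that a knot of odd winding number $w$ is concordant to its Gluck twist exactly when $w=\pm1$.
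\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented smooth $3$-manifold. Knots in $M$ are smooth and oriented, and two of them are \emph{equivalent} if an orientation-preserving diffeomorphism of $M$ carries one to the other. We call knots $K$ and $J$ \emph{concordant} if there is a continuous injection
\[
C\colon S^1\times[0,1]\to M\times[0,1]
\]
that sends interior to interior and restricts to $K$ in $M\times\{0\}$ and to $J$ in $M\times\{1\}$. Neither smoothness nor local flatness is required of $C$, so knots that fail to be concordant in this sense fail to be concordant in the usual senses too. Isotopic knots are concordant, and concordant knots are homotopic.

The group $\Mod^+(M)$ of isotopy classes of orientation-preserving diffeomorphisms acts on the isotopy, concordance and homotopy classes of knots. Its orbits measure how far equivalence is from implying each of these relations. Aceto, Bregman, Davis, Park and Ray proved that the action on isotopy classes is faithful when $M$ is prime or is $\#^n(S^1\times S^2)$ \cite[Theorem~1.1 and Corollary~4.4]{ABDPR}. They also report that Etnyre and Margalit have announced faithfulness for non-prime $M$. In these statements the knot depends on the diffeomorphism. Our main result uses a single knot, holds for every $M$, and passes from isotopy to concordance.

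\begin{theorem}\label{thm:main}
Every closed oriented smooth $3$-manifold $M$ contains a hyperbolic knot $K$ such that the following hold for all orientation-preserving diffeomorphisms $f\colon M\to M$.
\begin{enumerate}
\item If $f(K)$ is isotopic to $K$, then $f$ is isotopic to the identity.
\item If $f(K)$ is concordant to $K$, then $f$ is homotopic to the identity.
\end{enumerate}
In \textup{(2)}, $f$ is even isotopic to the identity, unless $M$ is non-prime and has a prism summand whose fundamental group has cyclic Sylow $2$-subgroups.
\end{theorem}

By (1), the isotopy classes of knots equivalent to $K$ are in bijection with $\Mod^+(M)$. This is the softer half of the theorem. It holds for any hyperbolic knot whose complement has no symmetries, and such knots can also be obtained from Kawauchi's imitation theory \cite{Kaw}. The substance is in (2), where ``homotopic'' cannot in general be replaced by ``isotopic''; see Remark~\ref{rem:sharp}. We prove (2) separately for irreducible and reducible manifolds, and then deduce (1).

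\begin{theorem}\label{thm:irred}
If $M$ is irreducible, then it contains a knot $K$ such that the stabiliser in $\Mod^+(M)$ of the concordance class of $K$ is trivial.
\end{theorem}

For irreducible $M$ the action on homotopy classes is already faithful \cite[Theorem~1.2]{ABDPR}, but it need not have a free orbit, as the $3$-torus shows. Apart from a few spherical cases, the knot in Theorem~\ref{thm:irred} is null-homotopic and is recognised by the linking numbers of its lifts.

A reducible manifold also has \emph{sphere twists}, which rotate the levels of a collar $S^2\times[0,1]$ through one full turn. They fix every homotopy class of loops. Twists about separating spheres are singled out in \cite[Remark~1.6]{ABDPR} as the main obstacle in the non-prime case. Call a prime summand \emph{$2$-cyclic} if its fundamental group is finite with cyclic Sylow $2$-subgroups. These summands are the lens spaces and certain prism manifolds. Let $\cH(M)\leq\Mod^+(M)$ be generated by the twists about the spheres that cut off $2$-cyclic summands. By a theorem of Hendriks \cite{Hen}, the elements of $\cH(M)$ are homotopic to the identity.

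\begin{theorem}\label{thm:red}
If $M$ is reducible, then there is a free homotopy class of loops in $M$ such that, for every knot $K$ in this class, the stabiliser in $\Mod^+(M)$ of the concordance class of $K$ is contained in $\cH(M)$.
\end{theorem}

The proof has an algebraic part and a four-dimensional part. The algebraic part supplies homotopy classes that are preserved only by products of sphere twists.

\begin{definition}
An element $g$ of a group is \emph{rigid} if its centraliser is $\langle g\rangle$ and every automorphism that preserves the conjugacy class of $g$ is inner.
\end{definition}

\begin{theorem}\label{thm:rigid}
If $M$ is non-prime and is not $\RP^3\#\RP^3$, then every coset of every finite-index normal subgroup of $\pi_1(M)$ contains a rigid element.
\end{theorem}

The idea of using nested products of large powers to control automorphisms comes from the literature on test words; see in particular Antol\'in--Minasyan--Sisto \cite{AMS} and Bogopolski \cite{Bog}. We give a direct proof because we need to prescribe the coset.

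The four-dimensional part counts, with weights in $\Z/2$, the double points of a homotopy from $K$ to its twist. The count is a specialisation of Schneiderman's relative self-linking number \cite{Sch}, which extends invariants of Kirk and Livingston \cite{KL}. In a reducible manifold these numbers have a large indeterminacy coming from $\pi_2(M)$. Our contribution is to find weights that kill the indeterminacy and still see the twists. They come from the action of the symmetric group on six letters on $\F_2^4$. The role of Sylow $2$-subgroups was suggested by the work of Hendriks and of Plotnick \cite{Plo}.

In $S^1\times S^2$ the twist about $\{\mathrm{pt}\}\times S^2$ is the \emph{Gluck twist} $\G$. It is shown in \cite[Theorem~1.5]{ABDPR} that $\G$ changes the isotopy class of every knot of odd winding number, except for those of geometric winding number one. The same count gives the corresponding answer for concordance.

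\begin{theorem}\label{thm:gluck}
A knot $K\subseteq S^1\times S^2$ of odd winding number $w$ is concordant to $\G(K)$ if and only if $w=\pm1$.
\end{theorem}

\begin{remark}\label{rem:sharp}
Friedman and Witt \cite{FW} found the first nontrivial elements of $\cH(M)$. Kwasik and Schultz \cite{KS} showed that there are connected sums of two $2$-cyclic prism manifolds in which this nontrivial twist is topologically pseudo-isotopic to the identity. Such a twist preserves the concordance class of every knot, even in the locally flat sense. So some exception in the last sentence of Theorem~\ref{thm:main} is unavoidable. We do not decide whether a nontrivial element of $\cH(M)$ can change a \emph{smooth} concordance class. Theorems~\ref{thm:irred} and~\ref{thm:red} reduce the faithfulness of the action on smooth concordance classes to that question.
\end{remark}

\subsection*{Outline}
Section~\ref{sec:rigid} proves Theorem~\ref{thm:rigid}, and Section~\ref{sec:irred} proves Theorem~\ref{thm:irred}. Section~\ref{sec:obstruction} sets up the obstruction and derives Theorem~\ref{thm:gluck}. Theorem~\ref{thm:red} is proved in Section~\ref{sec:red}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

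\subsection*{Notation and conventions}
Manifolds are connected and $I=[0,1]$. Write
\[
M=M_1\#\cdots\#M_k\#\bigl(\#^n(S^1\times S^2)\bigr),
\]
with each $M_i\not\cong S^3$ irreducible, numbered so that $M_1,\dots,M_r$ are the ones that are not $2$-cyclic. We build $M$ from a punctured $3$-sphere $B$, which contains the basepoint. The punctured $M_i$ are attached to $B$ along spheres $S_i$, and $n$ further pairs of boundary spheres are identified to give nonseparating spheres $\Sigma_j$. Let $\cS$ be the set of these $k+n$ spheres. Then
\[
\pi:=\pi_1(M)=G_1*\cdots*G_k*\langle t_1\rangle*\cdots*\langle t_n\rangle,
\]
where $G_i=\pi_1(M_i)$ and $t_j$ crosses $\Sigma_j$ once. Products of loops and of permutations are read from right to left.

Let $\tau_S$ be the twist about $S\in\cS$. We use the following known facts; see \cite[Proposition~1.2 and Theorem~1.5]{McC90}, \cite[Proposition~2.1]{HW} and \cite[Section~2.2]{CT}.
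\begin{enumerate}
\item[(T1)] The kernel of $\Mod^+(M)\to\Out(\pi)$ is generated by the $\tau_S$ with $S\in\cS$. These commute and have order at most two. The kernel is trivial if $M$ is irreducible.
\item[(T2)] We have $\tau_{S_1}\cdots\tau_{S_k}=1$, and $\tau_{S_i}=1$ if $M_i$ is a lens space.
\end{enumerate}
In this notation $\cH(M)=\langle\tau_{S_i}\mid i>r\rangle$.

\section{Rigid elements of free products}\label{sec:rigid}

Throughout this section $M$ is as in Theorem~\ref{thm:rigid}. Thus $\pi$ is a nontrivial free product other than $\Z/2*\Z/2$, and is not virtually cyclic.

Let $T$ be the tree dual to the lifts of $\cS$ in the universal cover. The group $\pi$ acts on $T$ without inversions and with trivial edge stabilisers. A nontrivial element fixes a vertex exactly when it is conjugate into some $G_i$. The remaining nontrivial elements $x$ are \emph{loxodromic}: they translate along an axis $A_x$ by a length $|x|\geq1$. We set $|x|=0$ if $x$ fixes a vertex. By the Kurosh theorem, automorphisms of $\pi$ preserve the set of loxodromic elements.

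If $A_x$ and $A_y$ share a segment longer than $|x|+|y|$, then a commutator of $x^{\pm1}$ and $y^{\pm1}$ fixes an edge, so $x$ and $y$ commute and have the same axis. Hence
\begin{equation}\label{eq:overlap}
A_x\neq A_y\quad\Longrightarrow\quad \operatorname{length}(A_x\cap A_y)\leq|x|+|y|.
\end{equation}
Call a loxodromic element $x$ \emph{special} if the stabiliser of $A_x$ is $\langle x\rangle$. This stabiliser acts faithfully on $A_x$, so it is infinite cyclic or infinite dihedral. Therefore $x$ is special if and only if it is neither a proper power nor conjugate to its inverse. In particular, automorphisms preserve the set of special elements. The centraliser of a special element $x$ is $\langle x\rangle$.

\begin{lemma}\label{lem:special}
The group $\pi$ is generated by finitely many special elements. Every coset of a finite-index normal subgroup contains special elements of arbitrarily large translation length.
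\end{lemma}

\begin{proof}
If there are at least three free factors, let $a$ be a product of nontrivial elements from three different factors. If there are two, let $a=xy$ with $x$ and $y$ nontrivial elements of different factors and $x^2\neq1$. This is possible because $\Z/2$ is the only factor of exponent two that can occur. Comparing cyclically reduced words shows that $a$ is special.

Let $z\notin\langle a\rangle$. We claim that $g=a^pz$ is special for large $p$, and that $|g|\to\infty$ with $p$. Fix $o\in A_a$ and consider the path formed by the $\langle g\rangle$-translates of $[o,a^po]$ and $[a^po,go]$. The second segment has length independent of $p$. The lines $A_a$ and $gA_a$ are distinct, so they overlap in length at most $2|a|$. Tightening the path therefore removes a bounded amount at each junction. So $A_g$ consists of segments of the lines $g^eA_a$, each of length $p|a|-O(1)$, separated by gaps of length $O(1)$.

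If $c$ stabilises $A_g$, then $cA_a$ shares a long segment with $A_g$, and so with some $g^eA_a$. By \eqref{eq:overlap} these two lines are equal, so $g^{-e}c$ is a power of $a$ that stabilises $A_g$. Since $A_g\neq A_a$, this power is trivial. The claim follows.

For the first assertion, apply the claim to the members of a finite generating set that lie outside $\langle a\rangle$, and add $a$. For the second, note that the coset contains some $z\notin\langle a\rangle$, and take $p$ divisible by the index.
\end{proof}

\begin{lemma}\label{lem:axis}
Let $x$ and $y$ be special, with $y$ not conjugate to $x^{\pm1}$. Put $L=\max(|x|,|y|)$ and $w=x^py^m$, where $p,m\geq1$.
\begin{enumerate}
\item We have $|w|\geq p|x|+m|y|-24L$.
\item If $p,m>2L$, then $w$ is loxodromic and $A_w$ is the concatenation of the $\langle w\rangle$-translates of four segments. One lies in $A_x$ and has length in $[p|x|-2L,\,p|x|]$. One lies in $A_y$ and has length in $[m|y|-2L,\,m|y|]$. These are separated by the other two, which have length $d(A_x,A_y)$. The elements $x$ and $y$ translate in the same direction as $w$ along their respective segments.
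\end{enumerate}
\end{lemma}

\begin{proof}
Let $[o',o]$ be a shortest segment from $A_y$ to $A_x$. Consider the path through $y^{-m}o'$, $o'$, $o$, $x^po$ and $x^po'=wy^{-m}o'$, together with its $\langle w\rangle$-translates. If the axes are disjoint, this path does not backtrack, and both statements follow.

Otherwise $o=o'$. The backtracking at the two junctions of a period comes from the parts of $A_x\cap A_y$ on the two sides of $o$. Each segment thus loses length at most $2L$ in total, which gives (2).

For (1), the path through $o$, $x^po$, $wo$, $wx^po$, $w^2o$ consists of four segments, lying on $A_x$, $x^pA_y$, $wA_x$ and $wx^pA_y$. These lines are distinct, because $x$ and $y$ are special and $y$ is not conjugate to $x^{\pm1}$. Each of the six pairs overlaps in length at most $2L$, and an edge crossed exactly once lies on $[o,w^2o]$. Hence
\[
d(o,w^2o)\geq2(p|x|+m|y|)-24L,\qquad d(o,wo)\leq p|x|+m|y|.
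\]
Now use the inequality $|w|\geq d(o,w^2o)-d(o,wo)$.
\end{proof}

\begin{lemma}\label{lem:twopowers}
Let $a$ and $b$ be special, with $b$ not conjugate to $a^{\pm1}$. If $m$ is sufficiently large and $2m\leq p\leq3m$, then $g=a^pb^m$ is special, and every automorphism that preserves the conjugacy class of $g$ agrees on $\langle a,b\rangle$ with an inner automorphism.
\end{lemma}

\begin{proof}
All constants below depend only on $a$ and $b$. By Lemma~\ref{lem:axis}(2), $|g|\leq Cm$ for some constant $C$. Moreover $A_g$ consists of segments of the lines $g^eA_a$ and $g^eA_b$, each of length at least $m-O(1)$, separated by bounded gaps.

Suppose that $c$ stabilises $A_g$. For large $m$, \eqref{eq:overlap} forces $cA_a$ to be one of these lines. It cannot be $g^eA_b$, since $b$ is not conjugate to $a^{\pm1}$. As in Lemma~\ref{lem:special}, it follows that $c\in\langle g\rangle$. So $g$ is special.

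Let $\phi$ be an automorphism as in the statement. After composing with an inner automorphism, $\phi(g)=g$. Put $x=\phi(a)$, $y=\phi(b)$ and $L=\max(|x|,|y|)$, so that $g=x^py^m$. Lemma~\ref{lem:axis}(1) gives $(m-24)L\leq Cm$, and so $L\leq2C$ once $m\geq48$. For large $m$ we may therefore apply Lemma~\ref{lem:axis}(2) to $x$ and $y$. It shows that $A_x$ shares with $A_g$ a segment of length at least $p|x|-4C$, along which $x$ and $g$ translate in the same direction. By \eqref{eq:overlap}, $A_x$ is one of the lines $g^eA_a$ or $g^eA_b$. Comparing directions, $x=g^eag^{-e}$ or $x=g^ebg^{-e}$.

In the second case $A_x\cap A_g$ has length at least $2m|b|-4C$. But $g^eA_b\cap A_g$ has length at most $m|b|+O(1)$, since $g^eA_b$ has bounded overlap with the two neighbouring segments coming from $a$. So for large $m$ we are in the first case. After conjugating by $g^{-e}$ we have $x=a$, and then $y^m=b^m$. Thus $A_y=A_b$, and $y=b$.
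\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemma~\ref{lem:special}, choose special generators $z_1,\dots,z_s$ and special elements $a,b,c$ with $\max_i|z_i|<|a|<|b|<|c|$. The axes of $a$, $b$ and the $z_i$ have bounded projections to $A_c$. Replace $a$ by $c^Pac^{-P}$ and $b$ by $c^{-P}bc^P$, with $P$ large. Then there are disjoint half-trees $U_a\supseteq A_a$ and $U_b\supseteq A_b$ that miss every $A_{z_i}$. The set $T\smallsetminus U_a$ lies in one component of $T\smallsetminus A_a$, and each nontrivial power of $a$ moves this component off itself. So $a^e(T\smallsetminus U_a)\subseteq U_a$ for $e\neq0$, and likewise for $b$.

Apply Lemma~\ref{lem:twopowers} to the pairs $(a,b)$, $(a,z_i)$ and $(b,z_i)$, obtaining special elements $w_1,\dots,w_\ell$. We claim that an automorphism $\phi$ preserving all of their conjugacy classes is inner. We may assume that $\phi$ fixes $a$ and $b$. On $\langle a,z_i\rangle$ it is conjugation by an element that centralises $a$, that is, by some $a^e$. On $\langle b,z_i\rangle$ it is conjugation by some $b^{e'}$. Thus $a^eA_{z_i}=b^{e'}A_{z_i}$. The right side misses $U_a$, so $e=0$. Hence $\phi$ fixes every $z_i$, proving the claim.

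Put $u_1=w_1$. If $w_{i+1}$ is conjugate to $u_i^{\pm1}$, put $u_{i+1}=u_i$. Otherwise let $u_{i+1}=u_i^pw_{i+1}^m$ be given by Lemma~\ref{lem:twopowers}. An automorphism that preserves the class of $u=u_\ell$ preserves the class of every $w_i$, and so is inner.

Finally, choose a special element $d$ in the given coset with $|d|>|u|$. Let $g=u^pd^m$ be as in Lemma~\ref{lem:twopowers}, with $p\equiv0$ and $m\equiv1$ modulo the index of the subgroup. Then $g$ is special and lies in the coset. An automorphism that preserves its class preserves that of $u$. So $g$ is rigid.
\end{proof}

\section{Proof of Theorem~\ref{thm:irred}}\label{sec:irred}

Let $M$ be irreducible. Then either $M$ is spherical, or $M$ is aspherical and $\pi$ is torsion-free. Call an automorphism $\phi$ of $\pi$ a \emph{sign change} if $\phi(x)\in\{x,x^{-1}\}$ for every $x\in\pi$. Let $Q_{4m}$ denote the binary dihedral group of order $4m$.

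\begin{lemma}\label{lem:sign}
Suppose that $\pi$ is neither cyclic nor $Q_{4m}$ with $m$ odd. Then every sign change induced by an orientation-preserving diffeomorphism is inner.
\end{lemma}

\begin{proof}
Let $\phi$ be such a sign change, and suppose that its fixed subgroup $H$ is proper. For $h\in H$ and $x\notin H$ we have $hx^{-1}=\phi(hx)=(hx)^{-1}$, that is, $xhx^{-1}=h^{-1}$.

If $h^2=1$ for all $h\in H$, then $\phi$ inverts every element and $\pi$ is abelian. Since $\pi$ is not cyclic, $M$ is the $3$-torus. But then $\phi=-1$ reverses orientation.

So some element of $H$ differs from its inverse. A product of two elements outside $H$ centralises $H$, and hence lies in $H$. Thus $H$ is abelian of index two. For $x\notin H$ we have $x^2=\phi(x^2)=x^{-2}$ and $x\neq x^{-1}$, so $x$ has order four. Therefore $M$ is spherical, $H$ is cyclic, and $\pi=Q_{4m}$ with $|H|=2m$. By hypothesis $m$ is even, and $\phi$ is conjugation by an element of order four in $H$.
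\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irred}]
If $\pi$ is cyclic, let $K$ represent a generator. A mapping class that preserves the homotopy class of $K$ acts trivially on $\pi$, and is trivial by (T1). If $\pi=Q_{4m}$ with $m\geq3$ odd, then $\Mod^+(M)\cong\Z/2$ by \cite{McC02}. Take for $K$ a knot whose homotopy class is moved by the generator, as provided by \cite[Theorem~1.2]{ABDPR}.

In the remaining cases, start from a finite generating set of $\pi$. Only finitely many automorphisms send each generator to itself or to its inverse. For each of these that is not a sign change, add to the set an element witnessing this. After adding inverses we obtain a finite set $X=X^{-1}\subseteq\pi\smallsetminus\{1\}$ such that every automorphism with $\phi(x)\in\{x,x^{-1}\}$ for all $x\in X$ is a sign change.

The universal cover of $M$ has $H_1=H_2=0$, so linking numbers are defined there. For a null-homotopic knot $K$ with lift $\wt K$, put
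\[
\lambda(x)=\lk(\wt K,x\wt K),\qquad x\in\pi\smallsetminus\{1\}.
\]
For a small unknot $\lambda=0$. Pushing an arc of the knot around a loop representing $x$ and making a positive clasp increases $\lambda(x)$ and $\lambda(x^{-1})$ by one, or by two if $x=x^{-1}$. It changes no other value; compare \cite[Theorem~1]{Sch}. So we may choose $K$ such that $\lambda$ vanishes off $X$ and takes distinct positive values on the distinct pairs $\{x,x^{-1}\}\subseteq X$.

Suppose that $C$ is a concordance from $K$ to $f(K)$. Let $\wt C$ be its lift starting at $\wt K$, and choose the lift $\wt f$ of $f$ for which $\wt C$ ends at $\wt f(\wt K)$. Define $\phi$ by $\wt f x=\phi(x)\wt f$. For $x\neq1$ the annuli $\wt C$ and $\phi(x)\wt C$ are disjoint, so
\[
\lambda(\phi(x))=\lk\bigl(\wt f(\wt K),\phi(x)\wt f(\wt K)\bigr)=\lk\bigl(\wt f(\wt K),\wt f(x\wt K)\bigr)=\lambda(x).
\]
Hence $\phi(x)\in\{x,x^{-1}\}$ for all $x\in X$, and $\phi$ is a sign change. It is inner by Lemma~\ref{lem:sign}, so $f$ is isotopic to the identity by (T1).
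\end{proof}

\section{Sphere twists on coloured knots}\label{sec:obstruction}

By a \emph{module} we mean a finite-dimensional $\F_2$-vector space $D$ with a linear action of $\pi$ that preserves an alternating bilinear form $\omega$. Thus $\omega$ is symmetric and $\omega(u,u)=0$. A module defines a flat bundle over $M$ and over $M\times I$, in which transport along $x\in\pi$ is $u\mapsto xu$. A \emph{colouring} of a loop or a singular annulus is a parallel section of the pullback of this bundle. So a colouring of a based loop $g$ is a vector $v\in D$ with $gv=v$. Colourings extend uniquely over homotopies.

Identify the fibres over $B$, and hence over each $S\in\cS$, with $D$. For $\Sigma_j$ we use the side on which $t_j$ leaves $B$. For a coloured loop $(K,v)$ transverse to $\cS$, put
\[
\partial_S(K,v)=\sum_{y\in K^{-1}(S)}[v(y)]\ \in\ \F_2[D],
\]
where $\F_2[D]$ is the vector space with a basis element $[u]$ for each $u\in D$. In a generic homotopy, intersection points appear and disappear in pairs of the same colour, so $\partial_S$ is a homotopy invariant. The same formula defines $\partial_S(x,u)$ for any $x\in\pi$ and any initial colour $u\in D$. It is computed by the rules
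\begin{equation}\label{eq:rules}
\begin{gathered}
\partial_S(xy,u)=\partial_S(x,yu)+\partial_S(y,u),\\
\partial_{S_i}(x,u)=[u]+[xu]\quad(x\in G_i),\qquad \partial_{\Sigma_j}(t_j,u)=[u].
\end{gathered}
\end{equation}
These generators contribute nothing on the other spheres.

We say that $c=[u_1]+\dots+[u_m]$ is \emph{balanced} if $u_1+\dots+u_m=0$ in $D$, and we put
\[
\kappa(c)=\sum_{a<b}\omega(u_a,u_b)\in\F_2.
\]
Adding $[u]+[u]$ to the expression for $c$ does not change this sum, so $\kappa$ is well defined on $\F_2[D]$. A colouring $v$ of $K$ is \emph{balanced} if $\partial_S(K,v)$ is balanced for every $S\in\cS$.

\begin{proposition}\label{prop:obstruction}
Let $K$ be a knot representing $g\in\pi$. Assume that the centraliser of $g$ is $\langle g\rangle$, or that $M=S^1\times S^2$. Let $f=\prod_{S\in\mathcal T}\tau_S$ for some $\mathcal T\subseteq\cS$. If $f(K)$ is concordant to $K$, then every balanced colouring $v$ of $K$ satisfies
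\[
\sum_{S\in\mathcal T}\kappa\bigl(\partial_S(K,v)\bigr)=0.
\]
\end{proposition}

The proof compares two ways of counting double points. Let $H\colon S^1\times I\to M\times I$ be a map whose ends are knots in $M\times\{0\}$ and $M\times\{1\}$, and let $v$ be a colouring of $H$. Perturb $H$ rel boundary to a generic immersion and set
\[
\mu(H,v)=\sum_{\{y,y'\}}\omega\bigl(v(y),v(y')\bigr)\in\F_2,
\]
summing over the unordered pairs of distinct points with $H(y)=H(y')$. A generic homotopy of $H$ consists of isotopies, finger moves, Whitney moves and cusps \cite[Chapter~1]{FQ}. The two double points in a finger or Whitney move have the same weight, and a cusp has weight $\omega(u,u)=0$. So $\mu$ is invariant under homotopy rel boundary. It is additive when coloured annuli are stacked.

A concordance has $\mu=0$ for every colouring. To see this, add product collars and approximate it closely by a generic immersion. Because the concordance is a continuous injection of a compact space, the two preimages of each double point are close together in the annulus. They therefore have the same colour, and the weight is zero.

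\begin{lemma}\label{lem:self}
Let $K$ be as in Proposition~\ref{prop:obstruction}. If both ends of $H$ equal $K$ and the colouring $v$ is balanced on $K\times\{0\}$, then $\mu(H,v)=0$.
\end{lemma}

\begin{proof}
Up to homotopy rel boundary, $H$ is the trace of a loop based at $K$ in the free loop space $LM$. Such loops carry balanced colourings to balanced colourings. By additivity, the classes on which $\mu$ vanishes for all balanced colourings form a subgroup of $\pi_1(LM,K)$. It suffices to show that this subgroup contains a generating set.

Evaluation at a point gives an exact sequence
\[
\pi_2(M)\longrightarrow\pi_1(LM,K)\longrightarrow Z_\pi(g)\longrightarrow1,
\]
where the first map takes the connected sum of $K\times I$ with a sphere; compare \cite[Lemma~5.2.1]{Sch}. A generator of the centraliser $Z_\pi(g)$ is realised by a loop of embeddings, whose trace has no double points. For this, rotate $K$ along itself, or rotate the circle factor of $S^1\times S^2$.

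The spheres in $\cS$ generate $\pi_2(M)$ as a $\Z[\pi]$-module. So it remains to treat the annulus obtained by tubing $K\times I$ to $S\times\{\frac12\}$ along an arc, where $S\in\cS$. By general position in $M\times I$, the tube creates no double points. The double points therefore correspond to the points $y$ of $K\cap S$. The sphere carries a constant colour $u$, and
\[
\mu(H,v)=\sum_y\omega\bigl(u,v(y)\bigr)=\omega\Bigl(u,\sum_yv(y)\Bigr)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Isotope $K$ so that it meets the collar $S\times I$ of each $S\in\mathcal T$ in vertical strands inside $\Delta\times I$, where $\Delta$ is a disc centred at a pole of the rotation. Then $f(K)$ is obtained from $K$ by inserting a full twist in each ball $\Delta\times I$. Choose a generic homotopy from $K$ to $f(K)$ supported in these balls, and let $H$ be its trace. Inside a ball each strand has a constant colour. Any two distinct strands cross an odd number of times during the homotopy, because a full twist changes their linking number by one. Hence
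\[
\mu(H,v)=\sum_{S\in\mathcal T}\kappa\bigl(\partial_S(K,v)\bigr).
\]
Stacking a concordance from $f(K)$ to $K$ on top of $H$ does not change $\mu$. The result has $\mu=0$ by Lemma~\ref{lem:self}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluck}]
After reversing $K$ we may assume that $w>0$. Any two knots of winding number one in $S^1\times S^2$ are smoothly concordant \cite{DNPR}, which settles the case $w=1$.

For $w\geq3$, let $D$ consist of the vectors of even weight in the $\F_2$-space with basis $\{e_a\mid a\in\Z/w\}$. Let $\omega$ be the dot product, and let $t_1$ act by $e_a\mapsto e_{a+1}$. The colouring $v=e_0+e_1$ of $t_1^w$ has
\[
\partial_{\Sigma_1}(K,v)=\sum_{a\in\Z/w}[e_a+e_{a+1}].
\]
This is balanced. Exactly $w$ pairs of its terms have nonzero product, so $\kappa=1$. Now apply Proposition~\ref{prop:obstruction}.
\end{proof}

\section{Proof of Theorem~\ref{thm:red}}\label{sec:red}

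We now find one homotopy class with enough colourings to detect all twists outside $\cH(M)$. The only property of the summands that we need is the following.

\begin{lemma}\label{lem:klein}
For each $i\leq r$, some finite-index subgroup $G_i'\leq G_i$ surjects onto $(\Z/2)^2$.
\end{lemma}

\begin{proof}
If $G_i$ is finite, take a Sylow $2$-subgroup. It is not cyclic, so it surjects onto $(\Z/2)^2$. If $G_i$ is infinite, then either it has a finite-index subgroup surjecting onto a nonabelian free group, or $M_i$ is finitely covered by a torus bundle. This follows from geometrisation and the work of Agol and others; see \cite{Agol,AFW}. The first case is clear. In the second, pass to a further cover whose monodromy is trivial modulo two, so that $H_1(-;\F_2)\cong\F_2^3$.
\end{proof}

Fix such surjections. For each $i\leq r$ choose $a_i,b_i\in G_i'$ mapping to a basis of $(\Z/2)^2$.

Let $D_0$ be the space of even-weight vectors in $\F_2^6$ modulo $(1,1,1,1,1,1)$. The dot product is an alternating form on $D_0$, invariant under permutations of the six coordinates. Write $ab$ for the class of $e_a+e_b$. Distinct vectors of this kind pair nontrivially exactly when they share a digit. The elements
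\[
c=[13]+[15]+[16]+[24],\qquad c'=[13]+[12]+[23]
\]
of $\F_2[D_0]$ are balanced. Each has exactly three pairs of terms sharing a digit, so
\begin{equation}\label{eq:kappa}
\kappa(c)=\kappa(c')=1.
\end{equation}

We define two families of modules, each containing $D_0$. In all of them $t_1$, if it exists, acts on $D_0$ by $(123)(456)$. Any free factor of $\pi$ that is not mentioned acts trivially.
\begin{itemize}
\item For $1\leq j\leq n$, let $D^j=D_0$. If $j\geq2$, let $t_j$ act by $(356)$.
\item For $2\leq i\leq r$, first let $G_1'$ and $G_i'$ act on $D_0$ through $(\Z/2)^2$ by
\[
a_1\mapsto(12)(45),\quad b_1\mapsto(36)(45),\qquad a_i\mapsto(12)(34),\quad b_i\mapsto(34)(56).
\]
Induce these representations to $G_1$ and $G_i$, with the orthogonal sum forms. Write the results as $D_0\perp W_1$ and $D_0\perp W_i$, and put $E^i=D_0\perp W_1\perp W_i$. Here $G_1$ acts trivially on $W_i$, the group $G_i$ acts trivially on $W_1$, and $t_1$ acts trivially on both.
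\end{itemize}
Let $v=13$ in each module. Define $g_*=y_0y_1\cdots y_n$, where
\begin{gather*}
y_0=b_1(b_r\cdots b_2)\,a_1(a_r\cdots a_2),\qquad y_1=t_1^3,\\
y_j=s_j^{-1}t_js_jt_j^3\quad\text{with}\quad s_j=(t_1t_j^{-1}t_1^{-1})(t_1^2t_jt_1^{-2})t_j\qquad(2\leq j\leq n).
\end{gather*}
If $r\leq1$ we take $y_0=1$.

\begin{lemma}\label{lem:compute}
In each of these modules $g_*v=v$. The nonzero values of $\partial_S(g_*,v)$ are as follows, where $\Sigma_1$ is omitted if $n=0$:
\[
\begin{array}{ll}
D^1: & c'\text{ on }\Sigma_1;\\[2pt]
D^j\ (2\leq j\leq n): & c'\text{ on }\Sigma_1,\text{ and }c\text{ on }\Sigma_j;\\[2pt]
E^i\ (2\leq i\leq r): & c'\text{ on }\Sigma_1,\text{ and }c\text{ on each of }S_1\text{ and }S_i.
\end{array}
\]
\end{lemma}

\begin{proof}
We check that each factor of $g_*$ fixes $v$, and add up the contributions using \eqref{eq:rules}.

In every module, $y_1$ runs through the colours $13\mapsto12\mapsto23\mapsto13$. It contributes $c'$ on $\Sigma_1$.

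Let $j\geq2$. In every module $t_j^3$ fixes $v$. In $D^j$ the element $s_j$ acts as $(146)(245)(356)$, so $s_jv=24$, which is fixed by $t_j$. In the other modules $t_j$ acts trivially, and hence so does $s_j$. In all cases $y_j$ fixes $v$, and the contributions of $s_j$ and $s_j^{-1}$ cancel. What remains is
\[
[v]+[t_jv]+[t_j^2v]+[s_jv]
\]
on $\Sigma_j$. This equals $c$ in $D^j$ and zero in the other modules.

A letter of $y_0$ that acts trivially contributes $[u]+[u]=0$. So $y_0$ contributes nothing in the modules $D^j$. In $E^i$ the remaining letters give
\[
13\overset{a_i}{\longmapsto}24\overset{a_1}{\longmapsto}15\overset{b_i}{\longmapsto}16\overset{b_1}{\longmapsto}13.
\]
They contribute $[13]+[24]+[15]+[16]=c$ on $S_i$, and $[24]+[15]+[16]+[13]=c$ on $S_1$.
\end{proof}

\begin{example}
Let $M=T^3\#T^3$, and let $a_i,b_i$ be two members of a basis of the $i$th factor $\Z^3$. Then $g_*=b_1b_2a_1a_2$ is cyclically reduced and is not a proper power, so it generates its centraliser. By Proposition~\ref{prop:obstruction}, applied to $E^2$, no knot in this homotopy class is concordant to its image under the twist about the connected sum sphere.
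\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Suppose first that $M=\RP^3\#\RP^3$, and take the class of the generator of $G_1$. The only nontrivial outer automorphism of $\Z/2*\Z/2$ exchanges the two factors, so it moves this class. By (T1), the stabiliser of the class lies in $\langle\tau_{S_1},\tau_{S_2}\rangle=\cH(M)$.

If $M=S^1\times S^2$, put $g=g_*=t_1^3$. In all other cases we choose $g$ as follows. The elements of $\pi$ that act trivially on all the modules above form a subgroup of finite index. By \eqref{eq:rules}, each map $x\mapsto\partial_S(x,v)$ is a homomorphism from this subgroup to a finite group. The intersection of these finitely many kernels contains a finite-index normal subgroup $N$ of $\pi$. By Theorem~\ref{thm:rigid} there is a rigid element $g\in g_*N$. By \eqref{eq:rules} again, Lemma~\ref{lem:compute} remains true with $g$ in place of $g_*$.

Let $K$ be any knot representing $g$, and suppose that $f(K)$ is concordant to $K$. Then $f$ preserves the conjugacy class of $g$, so it is trivial in $\Out(\pi)$. By (T1) we may assume that
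\[
f=\prod_{i=1}^k\tau_{S_i}^{\varepsilon_i}\prod_{j=1}^n\tau_{\Sigma_j}^{\delta_j},\qquad \varepsilon_i,\delta_j\in\Z/2.
\]
Set $\delta_1=0$ if $n=0$. The colourings in Lemma~\ref{lem:compute} are balanced, so Proposition~\ref{prop:obstruction} and \eqref{eq:kappa} give
\[
\delta_1=0,\qquad \delta_1+\delta_j=0\quad(2\leq j\leq n),\qquad \delta_1+\varepsilon_1+\varepsilon_i=0\quad(2\leq i\leq r).
\]
Thus every $\delta_j$ vanishes and $\varepsilon_1=\dots=\varepsilon_r$. Using the relation in (T2) if necessary, we may take $\varepsilon_1=\dots=\varepsilon_r=0$. So the class of $f$ lies in $\cH(M)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We use two further results. Myers \cite{Mye} proved that every knot in a closed oriented $3$-manifold is smoothly concordant to a knot with hyperbolic complement. The second result concerns finite group actions.

\begin{theorem}[{Chen--Tshishiku \cite[Theorem~1.5]{CT}}]\label{thm:CT}
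Suppose that a closed, oriented, reducible $3$-manifold $M$ admits a nontrivial finite group of orientation-preserving diffeomorphisms with trivial image in $\Out(\pi_1(M))$. Then $M$ is a connected sum of lens spaces and copies of $S^1\times S^2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:irred} and~\ref{thm:red} provide a concordance class whose stabiliser is contained in $\cH(M)$. By Myers' theorem it contains a hyperbolic knot $K$. The elements of $\cH(M)$ are homotopic to the identity \cite{Hen}, which proves (2). By (T2), the group $\cH(M)$ is trivial if $M$ is prime or if all of its $2$-cyclic summands are lens spaces. This proves the last sentence of the theorem.

For (1), suppose that $f(K)$ is isotopic to $K$. Then the class of $f$ lies in $\cH(M)$, and we may assume that $\cH(M)\neq1$. So $M$ is reducible, and is not a connected sum of lens spaces and copies of $S^1\times S^2$.

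Isotope $f$ so that it preserves $K$ and a tubular neighbourhood $\nu(K)$. By Mostow--Prasad rigidity and Waldhausen's theorem \cite{Wal}, the restriction of $f$ to the exterior of $K$ is isotopic to an isometry, which has finite order. This isometry acts affinely on the boundary torus and preserves the meridional slope. It therefore extends over $\nu(K)$ to a diffeomorphism $h$ of $M$ of finite order. Two diffeomorphisms of a solid torus that agree on the boundary are isotopic rel boundary, so $h$ is isotopic to $f$. In particular $h$ is trivial in $\Out(\pi)$. By Theorem~\ref{thm:CT}, $h$ is the identity.
\end{proof}

\begin{thebibliography}{ABDPR}

\bibitem[ABDPR]{ABDPR} P.~Aceto, C.~Bregman, C.~W. Davis, J.~Park, and A.~Ray, \emph{Isotopy and equivalence of knots in $3$-manifolds}, arXiv:2007.05796.

\bibitem[Ago]{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves, and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

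\bibitem[AMS]{AMS} Y.~Antol\'in, A.~Minasyan, and A.~Sisto, \emph{Commensurating endomorphisms of acylindrically hyperbolic groups and applications}, Groups Geom. Dyn. \textbf{10} (2016), 1149--1210.

\bibitem[AFW]{AFW} M.~Aschenbrenner, S.~Friedl, and H.~Wilton, \emph{$3$-manifold groups}, EMS Series of Lectures in Mathematics, 2015.

\bibitem[Bog]{Bog} O.~Bogopolski, \emph{Equations in acylindrically hyperbolic groups and verbal closedness}, Groups Geom. Dyn. \textbf{16} (2022), 613--682.

\bibitem[CT]{CT} L.~Chen and B.~Tshishiku, \emph{Nielsen realization for sphere twists on $3$-manifolds}, arXiv:2204.04820.

\bibitem[DNPR]{DNPR} C.~W. Davis, M.~Nagel, J.~Park, and A.~Ray, \emph{Concordance of knots in $S^1\times S^2$}, J. Lond. Math. Soc. (2) \textbf{98} (2018), 59--84.

\bibitem[FQ]{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

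\bibitem[FW]{FW} J.~L. Friedman and D.~M. Witt, \emph{Homotopy is not isotopy for homeomorphisms of $3$-manifolds}, Topology \textbf{25} (1986), 35--44.

\bibitem[HW]{HW} A.~Hatcher and N.~Wahl, \emph{Stabilization for mapping class groups of $3$-manifolds}, Duke Math. J. \textbf{155} (2010), 205--269.

\bibitem[Hen]{Hen} H.~Hendriks, \emph{Applications de la th\'eorie d'obstruction en dimension $3$}, Bull. Soc. Math. France M\'em. \textbf{53} (1977), 81--196.

\bibitem[Kaw]{Kaw} A.~Kawauchi, \emph{Almost identical imitations of $(3,1)$-dimensional manifold pairs and the branched coverings}, Osaka J. Math. \textbf{29} (1992), 299--327.

\bibitem[KL]{KL} P.~Kirk and C.~Livingston, \emph{Type $1$ knot invariants in $3$-manifolds}, Pacific J. Math. \textbf{183} (1998), 305--331.

\bibitem[KS]{KS} S.~Kwasik and R.~Schultz, \emph{Pseudo-isotopies of $3$-manifolds}, Topology \textbf{35} (1996), 363--376.

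\bibitem[McC90]{McC90} D.~McCullough, \emph{Topological and algebraic automorphisms of $3$-manifolds}, Groups of self-equivalences and related topics, Lecture Notes in Math. 1425, Springer, 1990, 102--113.

\bibitem[McC02]{McC02} D.~McCullough, \emph{Isometries of elliptic $3$-manifolds}, J. London Math. Soc. (2) \textbf{65} (2002), 167--182.

\bibitem[Mye]{Mye} R.~Myers, \emph{Homology cobordisms, link concordances, and hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{278} (1983), 271--288.

\bibitem[Plo]{Plo} S.~P. Plotnick, \emph{Equivariant intersection forms, knots in $S^4$, and rotations in $2$-spheres}, Trans. Amer. Math. Soc. \textbf{296} (1986), 543--575.

\bibitem[Sch]{Sch} R.~Schneiderman, \emph{Algebraic linking numbers of knots in $3$-manifolds}, Algebr. Geom. Topol. \textbf{3} (2003), 921--968.

\bibitem[Wal]{Wal} F.~Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

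\end{thebibliography}

\end{document}
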